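\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Pf}{P_{\rm f}}
\newcommand{\ain}{a^*_{\rm in}}
\newcommand{\aout}{a^*_{\rm out}}
\newcommand{\bP}{\overline\Pi}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

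\begin{document}
\title{On the Thomson limit of one photon scattering\\ in non-relativistic qed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Thirring's low energy theorem for Compton scattering in non-relativistic qed without infrared regularization. To leading order in the photon frequency, the scattered state is given in norm by Thomson's amplitude with the renormalized electron mass. For a slow spinless electron this holds at every coupling and every ultraviolet cutoff. At small coupling it holds with spin and up to any fixed speed below that of light.
\end{abstract}

\section{Introduction}

Light of long wavelength is scattered by a free classical charge $g$ of mass $m$ with Thomson's cross section $\frac{8\pi}{3}(g^2/4\pi m)^2$. Thirring \cite{Th} argued, order by order in perturbation theory, that this formula remains exact in qed at zero frequency, provided $g$ and $m$ are the physical charge and mass; see also \cite{Lo,GG}. This low energy theorem is one of the standard ways to give the parameters of qed an operational meaning. In this paper we prove it for non-relativistic qed, without expanding in the coupling constant.

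For an electron bound to a nucleus, Hasler \cite{Ha} expressed the one photon scattering matrix by a $T$-matrix, which is a ground state expectation of a contact term and of two resolvent terms. Expansions in the coupling constant had been obtained in \cite{BFP}. Applied formally to a free electron, the contact term yields Thomson's amplitude with the bare mass, and the resolvent terms should renormalize this mass. However, a free electron is an infraparticle: at nonzero velocity there is no ground state in which to take the expectation \cite{HH}. Since the electron recoils, this problem is present even if it is initially at rest.

Several results on Compton scattering are known. In the dipole approximation the model can be solved \cite{Ar}. For the full model, asymptotic photon fields were constructed in \cite{FGS1}, and infraparticle scattering states at small coupling in \cite{CFP}. Asymptotic completeness for a model with an infrared cutoff was shown in \cite{FGS2}. The renormalized mass was controlled at small coupling in \cite{BCFS,Ch,FP}. To our knowledge, no Compton amplitude or cross section has been determined rigorously in the full model.

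We compare incoming and outgoing creation operators on states whose energy exceeds the mass shell by at most a multiple of the photon frequency $\delta$. No assumption on the cloud of soft photons is made. The result is
\[
\ain(h)\Psi=\aout(h-2\pi i\,T_Ph)\Psi+o(\delta),
\]
where $T_Ph$ is of order $\delta$. The operator $T_P$ is explicit, and it depends on the model only through the charge and the first two derivatives of the mass shell $E(P)$. Since the error is small in norm, the formula accounts for all channels, including those with arbitrarily many additional photons. In particular it determines the total cross section.

The proof runs as follows. We split the photons at an energy $\sigma$ comparable to $\delta$. The electron dressed with the photons above $\sigma$ has a spectral gap of order $\sigma$. Its coupling to the remaining photons is of order $\sigma$ as well, so there seems to be no small parameter. But a lower bound on the Hessian of the mass shell implies an operator inequality for the fluctuations of the velocity. With it, the coupling has relative size $\sigma^{1/2}$ once the Bloch--Nordsieck term \cite{BN} is removed, whatever the charge. This yields the Newton--Lorentz equation with the renormalized mass, as an estimate in operator norm near the mass shell (Proposition \ref{prop:newton}). We insert this equation into Cook's integral for the asymptotic fields, cf.\ \cite[Lemma 3.1]{Ha}, and carry out the time integration.

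The model and the results are stated in Section \ref{sec:model}. In Section \ref{sec:proofs} we derive the low energy theorem from a spectral hypothesis, and in Section \ref{sec:veri} we prove this hypothesis. The induction over energy scales used there is an idea of Pizzo \cite{Pi}. To start it at large coupling we use the inequality $E(P)\ge E(0)$, in the spirit of Hasler and Siebert \cite{HS}, and a compactness argument of the kind introduced in \cite{GLL}.

\section{Model and Statement of Result}\label{sec:model}

Let $\FF$ be the bosonic Fock space over $\hh=L^2(\R^3\times\Z_2)$. We write $\xi=(k,\lambda)$, $\int d\xi=\sum_\lambda\int dk$, $\omega(k)=|k|$, $\Hf=d\Gamma(\omega)$, $\Pf=d\Gamma(k)$, and $\phi(h)=2^{-1/2}(a(h)+a^*(h))$. The real polarization vectors $\varepsilon(\xi)$ depend on $k$ only through $k/|k|$. The fields are $A(x)=\phi(G_x)$ and $B(x)=\phi(J_x)$, where
\[
G_x(\xi)=\frac{\kappa(k)}{(2\pi)^{3/2}|k|^{1/2}}\,\varepsilon(\xi)e^{-ik\cdot x},\qquad J_x=-ik\wedge G_x .
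\]
Here $\kappa=g\kappa_0$, the number $g\in\R$ is the charge, and $\kappa_0$ is a real, radial, bounded function of compact support which equals one near $k=0$. An example is $\kappa_0=1_{|k|\le\Lambda}$.

Let $d\in\{1,2\}$. We put $S=0$ if $d=1$, and let $S$ be the spin $\frac12$ operator if $d=2$. For $\mu\in\R$ the Hamiltonian in $L^2(\R^3;\C^d)\otimes\FF$ is
\[
H=\tfrac12v^2+\mu S\cdot B(x)+\Hf,\qquad v=p+A(x).
\]
This is the model of \cite{Ha} for one electron of bare mass one and no potential. It commutes with the total momentum $\PP=p+\Pf$. Conjugation with $e^{ix\cdot\Pf}$ and a Fourier transform decompose $H$ into the fiber operators
\[
H(P)=\tfrac12v(P)^2+\mu S\cdot B(0)+\Hf,\qquad v(P)=P-\Pf+A(0),
\]
in $\C^d\otimes\FF$. They are self-adjoint on $\DD(\Pf^2+\Hf)$ for all $g$ \cite{Hi,LMS}. In this representation $x=i\nabla_P$, and $e^{ik\cdot x}$ is the identity map from the fiber at $P$ to the fiber at $P+k$. The mass shell $E(P)=\inf\operatorname{spec}H(P)$ is a radial function. The asymptotic creation operators are defined by
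\begin{equation}\label{asy}
a^*_{\rm out/in}(h)\Psi=\lim_{t\to\pm\infty}e^{itH}a^*(e^{-it\omega}h)e^{-itH}\Psi .
\end{equation}

For $\sigma\ge0$ let $\FF_\sigma$ be the Fock space of the photons with $|k|\ge\sigma$. Define $H_\sigma(P)$, $v_\sigma(P)$ and $E_\sigma(P)$ in $\C^d\otimes\FF_\sigma$ by omitting all other photons, and put $K_\sigma=H_\sigma(P)-E_\sigma(P)$. These operators are auxiliary; all scattering statements refer to $H$ itself.

\begin{definition}\label{def:reg}
Fix $\gamma\in(0,\frac14)$ and $\beta>0$. A point $P$ with $|P|\le1$ is regular at scale $\sigma>0$ if the following holds.
\begin{itemize}
\item[(R1)] $E_\tau(P-k)+|k|\ge E_\tau(P)+4\gamma|k|$ for all $k\in\R^3$ and $\tau\in[0,\sigma]$.
\item[(R2)] The projection $1(K_\sigma\le\gamma\sigma)$ has rank at most $d$.
\item[(R3)] $\pm(v_\sigma(P)-\nabla E_\sigma(P))_i\le\beta\sigma^{-1/2}(K_\sigma+\sigma)$ for $i=1,2,3$.
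\end{itemize}
\end{definition}

If $d=2$, then complex conjugation times the second Pauli matrix commutes with every $H_\sigma(P)$ and has square $-1$. So all multiplicities are even. Hence, for both values of $d$, (R2) implies that $E_\sigma$ is an isolated $d$-fold eigenvalue in a neighborhood of $P$. It is analytic there, and (R3) is meaningful.

\begin{hyp}\label{hyp}
For the given $r>0$ there exist $r'>r$ and $\gamma,\beta,\sigma_0>0$ such that every $P$ with $|P|\le r'$ is regular at all scales $\sigma_n=16^{-n}\sigma_0$, $n\ge0$.
\end{hyp}

\begin{theorem}\label{thm:veri}
\begin{itemize}
\item[(a)] Let $d=1$. For every $g$ and $\kappa_0$, Hypothesis \ref{hyp} holds for some $r>0$.
\item[(b)] Let $d\in\{1,2\}$ and $0<r<1$. For every $\kappa_0$ and $\mu$, Hypothesis \ref{hyp} holds if $|g|$ is sufficiently small.
\item[(c)] Let $d=2$ and let $g$ be arbitrary. If $E(P)\ge E(0)$ for all $P$ and $\dim\ker(H(0)-E(0))\le2$, then Hypothesis \ref{hyp} holds for some $r>0$.
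\end{itemize}
\end{theorem}

We shall see that Hypothesis \ref{hyp} implies that $E$ is $C^2$ for $|P|\le r$, with $|\nabla E|<1$. With $u=\nabla E(P)$ put
\[
\omega_u(k)=|k|-u\cdot k,\qquad \varepsilon_u(\xi)=\varepsilon(\xi)+\frac{u\cdot\varepsilon(\xi)}{\omega_u(k)}\,k .
\]
We define the Thomson $T$-matrix by
\begin{equation}\label{defT}
(T_Ph)(\xi)=\frac{g^2}{2(2\pi)^3}\int\delta_0\big(\omega_u(k)-\omega_u(k')\big)\,
\frac{\varepsilon_u(\xi)\cdot\nabla^2E(P)\,\varepsilon_u(\xi')}{\sqrt{|k||k'|}}\,h(\xi')\,d\xi',
\end{equation}
where the Dirac measure $\delta_0$ is used to perform the integration over $|k'|$.

For $L\ge1$ let $\hh_L$ consist of those $h\in\hh$ which vanish unless $L^{-1}\le|k|\le L$, are $C^2$ in $|k|$, and satisfy
\[
\|h\|_*:=\sum_\lambda\int_{S^2}\|h(\,\cdot\,n,\lambda)\|_{C^2(0,\infty)}\,dn<\infty .
\]
We set $h_\delta(k,\lambda)=\delta^{-3/2}h(k/\delta,\lambda)$. Then $\|h_\delta\|=\|h\|$ and $T_Ph_\delta=\delta\,(T_Ph)_\delta$.

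\begin{theorem}\label{thm:main}
Suppose Hypothesis \ref{hyp} holds for $r$, as it does in each case of Theorem \ref{thm:veri}. For every $L\ge1$ there is a constant $C$ such that the following holds for all sufficiently small $\delta>0$. Let $|P|+\eta\le r$, let $h\in\hh_L$, and let $\Psi\in\DD(|x|)$ satisfy
\begin{equation}\label{states}
\Psi=1(|\PP-P|\le\eta)\,1(H-E(\PP)\le L\delta)\,\Psi .
\end{equation}
Then the limits \eqref{asy} exist for $h_\delta$ and for $T_Ph_\delta$, and
\begin{equation}\label{main}
\big\|\ain(h_\delta)\Psi-\aout(h_\delta-2\pi i\,T_Ph_\delta)\Psi\big\|
\le C\delta\|h\|_*\Big((\delta^{1/20}+\eta^{1/3})\|\Psi\|+\delta\||x|\Psi\|\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:states}
The right hand side is $o(\delta)$ if the momentum of the electron concentrates at $P$ and its position is known to within a small fraction of a wavelength. Such states exist for every $|P|<r$. After Lemma \ref{lem:smooth} we construct unit vectors on which $|\PP-P|\le\delta^{3/4}$ and $H-E(\PP)\le C\delta^{3/2}$, and which satisfy $\||x|\Psi\|\le C\delta^{-3/4}$.
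\end{remark}

The norm $\|\cdot\|_*$ is an $L^1$ norm in the direction of the photon. We may therefore pass to plane waves and define the cross section as Enss and Simon do in potential scattering \cite{ES}. Let $n_0\perp\varepsilon_0$ be unit vectors and let $\varphi\in C^2_c(0,\infty)$ with $\|\varphi\|_2=1$. Let $\rho_\delta$ be bounded probability densities on $S^2$ which concentrate at $n_0$ as $\delta\to0$, at any rate. Put
\begin{equation}\label{beam}
h(\xi)=2\pi|k|^{-2}\varphi(|k|)\,\rho_\delta(k/|k|)\,\varepsilon(\xi)\cdot\varepsilon_0 .
\end{equation}
In the plane wave limit, $\delta^{-1}h_\delta$ is a pulse with direction $n_0$ and polarization $\varepsilon_0$ which carries one photon per unit area. The renormalized mass is defined by $\nabla^2E(0)=m^{-1}\mathbf 1$.

\begin{corollary}\label{cor}
Suppose Hypothesis \ref{hyp} holds, and let $\eta_\delta\to0$. Let $\Psi_\delta$ be unit vectors on which $|\PP|\le\eta_\delta$ and $H-E(\PP)\le\eta_\delta\delta$, and assume $\delta\||x|\Psi_\delta\|\le\eta_\delta$. For $h$ as in \eqref{beam}, the scattered wave $\Psi^{\rm sc}_\delta=\delta^{-1}(\ain(h_\delta)-\aout(h_\delta))\Psi_\delta$ satisfies
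\[
\|\Psi_\delta^{\rm sc}-\aout(f_\delta)\Psi_\delta\|\to0,\qquad
f(\xi)=-i\,\frac{g^2}{4\pi m}\,\varepsilon(\xi)\cdot\varepsilon_0\,\frac{\varphi(|k|)}{|k|}.
\]
Moreover, the total cross section converges to Thomson's value,
\[
\lim_{\delta\to0}\|\Psi^{\rm sc}_\delta\|^2=\frac{8\pi}{3}\Big(\frac{g^2}{4\pi m}\Big)^2 .
\]
\end{corollary}

\begin{remark}
The model has no boost invariance, so the case $P\ne0$ does not follow from the case $P=0$. The Dirac measure in \eqref{defT} describes the Doppler shift. The charge is not renormalized, and the spin and the ultraviolet cutoff enter only through $E$.
\end{remark}

\begin{remark}
The results concern wave packets whose spread in frequency is proportional to $\delta$. We do not construct amplitudes at a sharp frequency, and the exponents in \eqref{main} are not optimized. The regularity of $E$ is a by-product, which at small coupling is the subject of \cite{Ch,FP}. We neither need nor prove that $m^{-1}\neq0$ at large coupling.
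\end{remark}

\section{Proofs}\label{sec:proofs}

We first compare two scales $0\le\tau<\sigma\le\sigma_*$. In Lemmas \ref{lem:soft}--\ref{lem:next} the small number $\sigma_*$ and the constants $c,C$ depend only on $\gamma,\beta,\mu$ and on upper bounds for $|\kappa|$ and for the size of its support.

Write $\FF_\tau=\FF_\sigma\otimes\FF_<$. We denote by $H_<$, $P_<$, $G_<$, $A_<$, $B_<$ the parts of $\Hf$, $\Pf$, $G_0$, $A(0)$, $B(0)$ with $\tau\le|k|<\sigma$. We put
\[
D=A_<-P_<,\qquad\text{so that}\qquad v_\tau(P)=v_\sigma(P)+D .
\]

\begin{lemma}\label{lem:soft}
Suppose $|P|\le1$ satisfies (R1), and let $|q|\le\sigma$. Then $|E_\tau(P)-E_\sigma(P)|\le C\sigma$ and
\[
\big\|e^{H_</\sigma}\,1\big(H_\tau(P+q)\le E_\tau(P)+\sigma\big)\big\|\le C .
\]
\end{lemma}

\begin{proof}
Let $v'=v_\sigma(P+q-P_<)$. Since $k\cdot G_<=0$, we have $H_\tau(P+q)-E_\sigma(P)+\sigma=K'+V$ with
\begin{align*}
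K'&=H_\sigma(P+q-P_<)+H_<-E_\sigma(P)+\sigma,\\
V&=2^{-1/2}\big(a^*(G_<)\cdot v'+v'\cdot a(G_<)\big)+\tfrac12A_<^2+\mu S\cdot B_< .
\end{align*}
By (R1) and $|P_<|\le H_<$ we have $K'\ge4\gamma H_<$. Also $(v')^2\le C(K'+1)$.

For $\ell\ge0$ let $F=\exp(\min\{H_</\sigma,\ell\})$. It commutes with $K'$ and $v'$. For $|k|<\sigma$, the operator $F^{\pm1}a(\xi)F^{\mp1}$ is $a(\xi)$ multiplied from the left by a function of $H_<$ which is bounded by $3$. So the estimates of Appendix \ref{app} give, uniformly in $\ell$,
\[
|\inn{\Phi,FVF^{-1}\Phi}|\le C\sigma^{1/2}\|H_<^{1/2}\Phi\|\,\|v'\Phi\|+C\sigma\inn{\Phi,(H_<+\sigma)\Phi}
\le\inn{\Phi,(\tfrac12K'+C\sigma)\Phi}.
\]
Therefore
\begin{equation}\label{agmon}
\re F\big(H_\tau(P+q)-E_\sigma(P)\big)F^{-1}\ge2\gamma H_<-C\sigma .
\end{equation}
For $\ell=0$ and $q=0$ this gives $E_\tau(P)\ge E_\sigma(P)-C\sigma$. Trial states without photons in $\FF_<$ give $E_\tau(P)\le E_\sigma(P)+C\sigma^2$.

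Let $Q$ be the spectral projection in the statement. By \eqref{agmon} with $\ell=0$, we have $|H_\tau(P+q)-E_\sigma(P)|\le C\sigma$ on its range. The expectation of \eqref{agmon} in $FQ\Phi$ then yields $\|H_<^{1/2}FQ\|^2\le C\sigma\|FQ\|^2$. Splitting at $H_<=s\sigma$ we find $\|FQ\|\le e^s+Cs^{-1/2}\|FQ\|$. Now fix $s$ large and let $\ell\to\infty$.
\end{proof}

Let $P$ be regular at scale $\sigma$. We write
\[
u_\sigma=\nabla E_\sigma(P),\qquad M_\sigma=\nabla^2E_\sigma(P),\qquad w=v_\sigma(P)-u_\sigma .
\]
By (R1), $|u_\sigma|\le1-4\gamma$. Let $\Pi$ be the projection onto $\ker K_\sigma$, and put $\bP=1-\Pi$ and $R=K_\sigma^{-1}\bP$. We have
\begin{equation}\label{shift}
H_\sigma(P+q)-E_\sigma(P)-q\cdot u_\sigma=K_\sigma+q\cdot w+\tfrac12q^2 .
\end{equation}
The lowest eigenvalue does not split. So perturbation theory and (R3) give
\begin{equation}\label{second}
\Pi w\Pi=0,\qquad \Pi(w_iRw_j+w_jRw_i)\Pi=(\mathbf 1-M_\sigma)_{ij}\Pi,\qquad\|R^{1/2}w\Pi\|\le C .
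\end{equation}
By (R2) and (R3), the circle $|z|=\gamma\sigma/2$ lies in the resolvent set of $K_\sigma+q\cdot w$ for complex $|q|\le2c\sigma^{1/2}$. The mean of the enclosed eigenvalues is analytic in $q$ and bounded by $\sigma$. Cauchy's estimates show that
\begin{equation}\label{cauchy}
|\nabla^2E_\sigma|\le C,\qquad|\nabla^3E_\sigma|\le C\sigma^{-1/2}\qquad\text{within distance $c\sigma^{1/2}$ of $P$.}
\end{equation}

For $|q|\le\gamma\sigma/8$ we decompose
\begin{equation}\label{dec}
K(q):=H_\tau(P+q)-E_\tau(P)-q\cdot u_\sigma=K_\sigma+K_<+W(q),
\end{equation}
where
\begin{align*}
K_<&=H_<+u_\sigma\cdot D+E_\sigma(P)-E_\tau(P),\\
W(q)&=(D+q)\cdot w+\tfrac12(D+q)^2+\mu S\cdot B_< .
\end{align*}
The operator $K_<$ acts on $\FF_<$ only. It is the Bloch--Nordsieck Hamiltonian of a charge with velocity $u_\sigma$. Let $Q(q)=1(K(q)\le\gamma\sigma/4)$. By (R1) we have $K(q)\ge-2|q|$, and hence $\|K(q)Q(q)\|\le\gamma\sigma/4$.

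\begin{lemma}\label{lem:step}
Let $P$ be regular at scale $\sigma$, and let $|q|,|q'|\le\gamma\sigma/8$. Then
\begin{gather}
\|K_\sigma^{1/2}Q(q)\|\le C\sigma,\qquad\|\bP Q(q)\|\le C\sigma^{1/2},\qquad K_<\ge-C\sigma^2,\label{s1}\\
\|Q(q')(v_\tau(P)-u_\sigma)Q(q)\|\le C\sigma,\label{s2}\\
\|(K(q)-K_<)Q(q)\|\le C\sigma^{5/4}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
We omit the argument $q$. Let $\Phi\in\ran Q$ be a unit vector. By Lemma \ref{lem:soft} and Appendix \ref{app}, every product of a fixed number of the operators $D_i/\sigma$, $K_</\sigma$, $B_{<,i}/\sigma^2$ maps $\Phi$ to a vector of norm at most $C$. We use this without further mention. Since $\Phi\in\DD(\Pf^2+\Hf)\cap\DD(H_<^2)$, each term of \eqref{dec} is defined on $\Phi$.

Take unit vectors $\psi\in\ker K_\sigma$ and $\varphi\in\FF_<$, the latter with spectral support within $\sigma^2$ of $\inf\operatorname{spec}K_<$. By \eqref{A3} and $\Pi w\Pi=0$, the expectation of $W(0)$ in $\psi\otimes\varphi$ is $O(\sigma^2)$. As $K(0)\ge0$, we obtain $K_<\ge-C\sigma^2$.

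Next, for all real $s$,
\[
\pm sw_i\le\tfrac1{24}(K_\sigma+\gamma\sigma)+C\sigma^{-3/2}s^4 .
\]
For $|s|\le\gamma\sigma^{1/2}/(24\beta)$ this follows from (R3). For larger $|s|$ it follows from $|w_i|\le C(K_\sigma+1)^{1/2}$, since then $|s|+s^2\le C\sigma^{-3/2}s^4$. We may substitute $D_i+q_i$ for $s$, because it acts on the other tensor factor. Using $\gamma\sigma\bP\le K_\sigma$ we find
\[
\inn{\bP\Phi,W\bP\Phi}\ge-\tfrac14\|K_\sigma^{1/2}\Phi\|^2-C\sigma^2 .
\]
Let $X=\|K_\sigma^{1/2}Q\|$, which is finite. By \eqref{second}, $|\inn{\bP\Phi,W\Pi\Phi}|\le C\sigma X+C\sigma^2$. Since $K\Phi\in\ran Q$, we also have
\[
|\inn{\bP\Phi,K\Phi}|\le\|\bP Q\|^2\,\gamma\sigma/4\le X^2/4 .
\]
We pair \eqref{dec}, applied to $\Phi$, with $\bP\Phi$ and take the supremum over $\Phi$. This gives $\frac34X^2\le\frac14X^2+C\sigma X+C\sigma^2$, and \eqref{s1} follows.

For a unit vector $\Phi'\in\ran Q(q')$, (R3) and \eqref{s1} give $|\inn{\bP\Phi',w\bP\Phi}|\le C\sigma^{3/2}$. Thus
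\begin{equation}\label{offdiag}
\inn{\Phi',w\Phi}=\inn{w\Pi\Phi',\Phi}+\inn{\Phi',w\Pi\Phi}+O(\sigma^{3/2}).
\end{equation}
The first two terms are $O(\sigma)$ by \eqref{second} and \eqref{s1}. As $v_\tau(P)-u_\sigma=w+D$, this proves \eqref{s2}.

For $Y=D_i+q_i$ or $Y=K_<$ we have $\|Y\bP\Phi\|^2\le\|\bP\Phi\|\,\|Y^2\Phi\|\le C\sigma^{5/2}$. Hence
\[
\Pi(K-K_<)\Phi=\Pi w\cdot(D+q)\bP\Phi+O(\sigma^2)=O(\sigma^{5/4}).
\]
Finally $\|\bP K\Phi\|\le C\sigma^{3/2}$ and $\|\bP K_<\Phi\|\le C\sigma^{5/4}$. This shows \eqref{s3}.
\end{proof}

\begin{lemma}\label{lem:next}
Let $\tau=\sigma/16$. Suppose that all points of the closed ball $U$ of radius $\tau^{1/2}$ around $P$ are regular at scale $\sigma$. Then $P$ is regular at scale $\tau$, with $\beta$ replaced by $2+\sup_U|\nabla^2E_\sigma|$. Moreover,
\[
|u_\tau-u_\sigma|\le C\sigma,\qquad|M_\tau-M_\sigma|\le C\sigma^{1/4}.
\]
\end{lemma}

\begin{proof}
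Consider any point of $U$. Since $\tau>0$, a Weyl transformation turns $K_<$ into $d\Gamma(\omega_{u_\sigma})$ plus a constant. So $K_<$ has a simple ground state $\varphi_0$, followed by a gap of at least $4\gamma\tau$. Let $\Phi\in\ran1(K(0)\le\gamma\tau)$ be a unit vector. By \eqref{s3}, $\inn{\Phi,K_<\Phi}\le\gamma\tau+C\sigma^{5/4}$. Together with \eqref{s1} this shows that the projection of $\Phi$ onto $\ker K_\sigma\otimes\varphi_0$ has squared norm at least $\frac34-C\sigma^{1/4}>0$. Thus (R2) holds at scale $\tau$.

The gradient of $E_\tau$ is the ground state expectation of $v_\tau$. So \eqref{s2} gives $|\nabla E_\tau-\nabla E_\sigma|\le C\sigma$ on $U$. For $|q|=\tau^{1/2}$ it follows that
\[
E_\tau(P+q)-E_\tau(P)-q\cdot u_\tau\ge-\tfrac12\tau\sup_U|\nabla^2E_\sigma|-C\sigma^{3/2}.
\]
By \eqref{shift} at scale $\tau$, this implies (R3) with the stated constant.

Now \eqref{cauchy} is available at both scales. Comparing difference quotients of $\nabla E_\tau$ and $\nabla E_\sigma$ with step $s=\sigma^{3/4}$ gives $|M_\tau-M_\sigma|\le C\sigma/s+C\sigma^{-1/2}s\le C\sigma^{1/4}$.
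\end{proof}

For the rest of this section we assume Hypothesis \ref{hyp}, and constants may depend on its data. We decrease $r'>r$ slightly and discard finitely many scales, so that the lemmas apply for $|P|\le r'$ at every $\sigma_n$. By Lemmas \ref{lem:soft} and \ref{lem:next}, $E_{\sigma_n}$ converges to $E$ in $C^2$ on this ball. With $u=\nabla E(P)$ and $M=\nabla^2E(P)$,
\begin{equation}\label{conv}
|u-u_{\sigma_n}|\le C\sigma_n,\qquad|M-M_{\sigma_n}|\le C\sigma_n^{1/4},\qquad|\nabla^2E(P)-\nabla^2E(P')|\le C|P-P'|^{1/3}.
\end{equation}
The last bound follows from the second one and \eqref{cauchy}, with $\sigma_n$ comparable to $|P-P'|^{4/3}$.

We now take $\tau=0$ and $\sigma=\sigma_n$. The Hamiltonian in the frame moving with velocity $u$ is
\[
\KK=H-E(P)-u\cdot(\PP-P),
\]
and we denote its fibers by $\KK(P')$. Let $\tilde G_x$ and $\tilde G_<$ be $G_x$ and $G_<$ with $\varepsilon$ replaced by $\varepsilon_u$. Put
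\[
\tilde A(t)=\phi(e^{it\omega_u}\tilde G_<)+\re\int\frac{u\cdot G_0}{\omega_u}\,e^{it\omega_u}\tilde G_<\,d\xi .
\]
The integral is $O(\sigma)$. So, uniformly in $t$,
\begin{equation}\label{Abound}
\|\tilde A(t)(H_<+\sigma)^{-1/2}\|\le C\sigma^{1/2}.
\end{equation}
The next proposition is the integrated Newton--Lorentz equation. We write $\inn y=(1+|y|^2)^{1/2}$.

\begin{proposition}\label{prop:newton}
For $i=1,2$ let $|P_i-P|\le\gamma\sigma/8$ and $Q_i=1(\KK(P_i)\le\gamma\sigma/8)$. Write $[Y]_t=Q_2e^{it\KK(P_2)}Ye^{-it\KK(P_1)}Q_1$. Then $\|[v(P)-u]_0\|\le C\sigma$, and
\begin{equation}\label{newton}
\big\|[v(P)-u]_t-[v(P)-u+M(\tilde A(t)-\tilde A(0))]_0\big\|\le C\sigma^{5/4}\inn{\sigma t}.
\end{equation}
For every matrix $Y$ on $\C^d$ we have $\|[Y]_t-[Y]_0\|\le C\sigma^{1/4}\inn{\sigma t}\|Y\|$.
\end{proposition}

\begin{proof}
Put $q=P_1-P$ and $q'=P_2-P$. By \eqref{conv}, $\KK(P_1)-K(q)$ and $\KK(P_2)-K(q')$ are numbers of size $O(\sigma^2)$. So $Q_1\le Q(q)$ and $Q_2\le Q(q')$, and the first claim follows from \eqref{s2}.

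\smallskip\noindent\underline{Step 1:} We show that $\|R^{3/2}w\Pi\|\le C\sigma^{-1/2}$. For $j<n$, apply \eqref{s2} with the pair of scales $(\sigma_j,\sigma)$ in place of $(\sigma,\tau)$. This gives
\[
\|\bP\,1(K_\sigma\le\gamma\sigma_j/4)\,w\Pi\|\le C\sigma_j .
\]
Splitting the spectrum of $K_\sigma$ at the points $\gamma\sigma_j/4$ we obtain
\[
\|R^{3/2}w\Pi\|^2\le C+C\sum_{j<n}\sigma_j^{-1}\le C\sigma^{-1}.
\]

\smallskip\noindent\underline{Step 2:} We express the velocity by the soft field. Let $\Phi\in\ran Q(q)$ and $\Phi'\in\ran Q(q')$ be unit vectors, and put $\Xi=Rw_i\Pi\Phi'$. By \eqref{dec},
\[
\inn{w_i\Pi\Phi',\Phi}=\inn{\Xi,K_\sigma\Phi}=\inn{\Xi,K(q)\Phi}-\inn{K_<\Xi,\Phi}-\inn{\Xi,W(q)\Phi}.
\]
In the first two terms on the right we insert $R^{1/2}K_\sigma^{1/2}$. By Step 1 and \eqref{s1}, both are $O(\sigma^{3/2})$. By (R3), \eqref{second} and \eqref{s1},
\[
|\inn{(D_j+q_j)\Xi,w_j\bP\Phi}|\le C\sigma^{-1/2}\cdot\sigma\cdot\sigma .
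\]
The last two terms of $W(q)$ contribute at most $C\sigma^2\|\Xi\|\le C\sigma^{3/2}$. Hence
\[
\inn{w_i\Pi\Phi',\Phi}=-\sum_j\inn{\Phi',\Pi w_iRw_j\Pi\,(D_j+q_j)\Phi}+O(\sigma^{3/2}).
\]
We insert this into \eqref{offdiag}, together with the same formula with $\Phi$ and $\Phi'$ interchanged. Using \eqref{second} and $|\inn{\bP\Phi',D\Phi}|\le C\sigma^{3/2}$, we arrive at
\begin{equation}\label{velocity}
Q(q')\,(v(P)-u_\sigma)\,Q(q)=Q(q')\,(M_\sigma D+Z)\,Q(q)+O(\sigma^{3/2}).
\end{equation}
Here $Z_i=-\sum_j\Pi(w_iRw_jq_j+w_jRw_iq_j')\Pi$. This operator has norm $O(\sigma)$ and commutes with $K_<$.

\smallskip\noindent\underline{Step 3:} We compute the time dependence. By \eqref{s3} and Duhamel's formula,
\[
\|(e^{-it\KK(P_i)}-e^{-itK_<})Q_i\|\le C|t|\sigma^{5/4}.
\]
So $\|[Y]_t-[Y]_0\|\le C|t|\sigma^{5/4}\|Y\|$ for every bounded $Y$ which commutes with $K_<$. This covers the matrices on $\C^d$, and also $Z$ and $u_\sigma-u$.

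By \eqref{A3} we have $\|De^{-itK_<}Q_i\|\le C\sigma$ for all $t$. Therefore
\[
[D]_t=[e^{itK_<}De^{-itK_<}]_0+O(|t|\sigma^{9/4}).
\]
For the moment define $\tilde G_<$ and $\tilde A$ with $u_\sigma$ in place of $u$. The commutation relations give
\[
i[K_<,D]=\phi\big(i\omega_{u_\sigma}G_<+ik\,(u_\sigma\cdot G_<)\big)=\phi(i\omega_{u_\sigma}\tilde G_<)=i[K_<,\tilde A(0)],
\]
and $e^{itK_<}\tilde A(0)e^{-itK_<}=\tilde A(t)$. Thus $e^{itK_<}De^{-itK_<}=D+\tilde A(t)-\tilde A(0)$. By \eqref{conv}, passing from $u_\sigma$ to $u$ changes $\tilde A(t)Q_1$ by $O(\sigma^2\inn{\sigma t})$, and passing from $M_\sigma$ to $M$ costs $O(\sigma^{5/4})$. Together with \eqref{velocity} this proves \eqref{newton}.
\end{proof}

We turn to the asymptotic fields. The next lemma states that they transfer the expected energy and momentum.

\begin{lemma}\label{lem:transfer}
Let $\Psi$ have compact spectral support $\Sigma$ with respect to $(H,\PP)$, and let $h\in\hh$ have compact support. Suppose $\vartheta\in C_c^\infty(\R^4)$ equals one on $\Sigma+\{(|k|,k):k\in\operatorname{supp}h\}$. Then
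\[
(1-\vartheta(H,\PP))\,a^*(e^{-it\omega}h)e^{-itH}\Psi\to0\qquad(|t|\to\infty),
\]
provided $h$ vanishes near $k=0$. The same holds for $a$ in place of $a^*$, with the sum of the two sets replaced by their difference.
\end{lemma}

\begin{proof}
For $F\in L^1(\R^3)$ we have
\begin{equation}\label{disp}
\sup_x\Big|\int e^{ik\cdot x-it|k|}F(k)\,dk\Big|\to0\qquad(|t|\to\infty).
\end{equation}
This is the decay of free waves if $F\in C_c^\infty(\R^3\setminus\{0\})$, and it extends by density. Put $f=e^{-it\omega}h$ and $\Psi_t=e^{-itH}\Psi$. The operator $[H,a^*(f)]-a^*(\omega f)$ equals $2^{-1/2}(\inn{G_x,f}\cdot v+\mu S\cdot\inn{J_x,f})$. So by Duhamel's formula and \eqref{disp}, the vector
\[
e^{isH+iy\cdot\PP}a^*(f)\Psi_t-a^*(e^{is\omega+iy\cdot k}f)e^{isH+iy\cdot\PP}\Psi_t
\]
is bounded by $C|s|$ and tends to zero as $|t|\to\infty$. Integrate it against the Fourier transform of $\vartheta$. The first term becomes $\vartheta(H,\PP)a^*(f)\Psi_t$. By the support assumption the second becomes $a^*(f)\Psi_t$. The proof for $a$ is the same.
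\end{proof}

From now on $L$ is fixed, $\delta$ is small, $|P|\le r+\delta$, and constants may depend on $L$. Let $\sigma$ be the smallest $\sigma_n$ with $\gamma\sigma_n/8\ge5L\delta$. Then $\sigma$ is comparable to $\delta$, and $\kappa=g$ for $|k|\le\sigma$. Choose a real $\theta\in C_c^\infty(-5L,5L)$ which equals one on $[-4L,4L]$, and put
\[
\chi=\theta(\KK/\delta)\,\theta(|\PP-P|/\delta).
\]
For $n\in S^2$ we introduce
\[
c_n=1-u\cdot n\ge4\gamma,\qquad y_{n,t}=\delta(n\cdot x-c_nt),\qquad z_{n,t}=y_{n,t}+i .
\]
Finally, let $\tilde\KK=\delta\,\theta_1(\KK/\delta)\,\theta(|\PP-P|/\delta^{1/2})$, where $\theta_1\in C_c^\infty(\R)$ is real and $\theta_1(s)=s$ on the support of $\theta$. Then $e^{-it\tilde\KK}\chi=e^{-it\KK}\chi$.

Part (b) of the next lemma says that a plane wave front passes the electron. It is a uniform version of the type of propagation estimate used in \cite{FGS1}.

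\begin{lemma}\label{lem:smooth}
(a) There is a constant $C_0$ such that, for $|P'-P|\le5L\delta^{1/2}$, the forms $\Lambda(P')=\KK(P')+C_0\delta\ge\delta$ are uniformly equivalent to each other. For $F\in C_c^\infty(\R)$ and every multi-index $\alpha$,
\begin{equation}\label{smooth}
\pm(v(P')-u)_i\le\delta^{-1/2}\Lambda(P'),\qquad
\|\Lambda(P')^{1/2}\partial_{P'}^\alpha F(\KK(P')/\delta)\|\le C_{F,\alpha}\,\delta^{(1-|\alpha|)/2}.
\end{equation}
(b) For $n\in S^2$ and $1\le\ell\le\delta^{-1/2}$,
\[
\delta\int_\R\|z_{n,t}^{-1}e^{-it\tilde\KK}\Phi\|^2dt\le C\|\Phi\|^2,\qquad
\delta\int_{|t|\ge\ell/\delta}\|z_{n,t}^{-1}e^{-it\tilde\KK}\Phi\|^2dt\le\frac C\ell\,\|\inn{\delta x}\Phi\|^2 .
\]
\end{lemma}

\begin{proof}
(a) Since $E$ is $C^2$, we have for $|q|\le\delta^{1/2}$
\[
\KK(P')+q\cdot(v(P')-u)+\tfrac12q^2=\KK(P'+q)\ge-C\delta .
\]
This gives the first inequality in \eqref{smooth}, and with it the equivalence of the forms. A derivative of $(\KK(P')-\delta z)^{-1}$ is a sum of products of resolvents, separated by factors $(v(P')-u)_i$ for first derivatives and by factors $1$ for second derivatives. Between two factors $\Lambda^{-1/2}$ these have norm at most $\delta^{-1/2}$ and $\delta^{-1}$, respectively. For bounded $z$ we have $\|\Lambda(\KK-\delta z)^{-1}\|\le C/|\operatorname{Im}z|$. The Helffer--Sj\"ostrand formula now gives the second inequality.

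(b) By (a), $\|\partial^\alpha\tilde\KK(P')\|\le C_\alpha\delta^{1-|\alpha|/2}$. So $\tilde\KK$ acts in the variable $x$ as a convolution, with an operator valued kernel of norm at most $C\delta^{5/2}\inn{\delta^{1/2}x}^{-7}$. Let $\Theta(y)=\frac\pi2+\arctan y$. Then
\[
\inn y\inn{y'}\,|\Theta(y)-\Theta(y')|\le C|y-y'|\inn{y-y'}^2 .
\]
Young's inequality gives $\|z_{n,t}^*[\tilde\KK,\Theta(y_{n,t})]z_{n,t}\|\le C\delta^{3/2}$. With $\Phi_t=e^{-it\tilde\KK}\Phi$ it follows that
\[
\frac d{dt}\inn{\Phi_t,\Theta(y_{n,t})\Phi_t}\le-(c_n\delta-C\delta^{3/2})\,\|z_{n,t}^{-1}\Phi_t\|^2 .
\]
As $0\le\Theta\le\pi$, the first estimate follows. At $t=\ell/\delta$ we have $\Theta(y_{n,t})\le C\inn{\delta x}/\ell$. We also have $\|\inn{\delta x}\Phi_t\|\le C\|\inn{\delta x}\Phi\|$, because $\|[\tilde\KK,x]\|\le C\delta^{1/2}$. This gives the second estimate for positive times. For negative times use $\pi-\Theta$.
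\end{proof}

We can now construct the states of Remark \ref{rem:states}. Apply (a) with $\delta'=\delta^{3/2}$ in place of $\delta$, and take a unit vector $\Phi_0\in\ran1(\KK(P)\le\delta')$. For small $c>0$ and $|P'-P|\le c\sqrt{\delta'}$, the vector $\theta(\KK(P')/\delta')\Phi_0$ has norm at least $\frac12$, and its derivative in $P'$ is $O(\delta^{-3/4})$. Multiply it by a bump function adapted to this ball, and normalize.

For $f\in\hh$ with compact support in $k\ne0$ we introduce the displaced operator
\[
b^*(f)=a^*(f)+2^{-1/2}\inn{\omega_u^{-1}\,u\cdot G_x,f},
\]
and its adjoint $b(f)$. Up to a constant, $\KK=\frac12(v-u)^2+\mu S\cdot B(x)+d\Gamma(\omega_u)+u\cdot A(x)$. Moreover $[v,b^*(f)]=2^{-1/2}\inn{\tilde G_x,f}$. Hence $[\KK,b^*(f)]=b^*(\omega_uf)+j(f)$, with the current
\begin{equation}\label{current}
j(f)=\int\frac{\kappa(k)f(\xi)}{(2\pi)^{3/2}\sqrt{2|k|}}\;e^{ik\cdot x}\Big\{\varepsilon_u(\xi)\cdot\big(v-u+\tfrac k2\big)+i\mu S\cdot(k\wedge\varepsilon(\xi))\Big\}\,d\xi .
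\end{equation}
We write $h^t=e^{-it\omega_u}h_\delta$. We call $\Psi\in\DD(|x|)$ \emph{adapted to $P$} if it satisfies \eqref{states} with $\eta=\delta$. In this case $\chi\Psi=\Psi$.

\begin{lemma}\label{lem:cook}
Let $h\in\hh_L$ and let $\Psi$ be adapted to $P$. Then the limits \eqref{asy} exist for $h_\delta$, and
\begin{equation}\label{cook}
a^*_{\rm out/in}(h_\delta)\Psi=\chi b^*(h_\delta)\Psi+i\int_0^{\pm\infty}e^{it\KK}\chi j(h^t)e^{-it\KK}\Psi\,dt .
\end{equation}
The integral has norm at most $C\delta\|h\|_*\|\Psi\|$. For $1\le\ell\le\delta^{-1/2}$, its part with $|t|\ge\ell/\delta$ has norm at most $C\delta\ell^{-1/2}\|h\|_*\|\inn{\delta x}\Psi\|$. Furthermore,
\begin{equation}\label{bdry}
\|\chi j(h^{\pm\ell/\delta})\Psi\|\le C\delta^2\ell^{-1}\|h\|_*\|\inn{\delta x}\Psi\| .
\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates $k=sn$ we write $\chi j(h^t)\chi=\sum_\lambda\int I_{n,\lambda}(t)\,dn$. We claim that
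\begin{equation}\label{weighted}
\|z_{n,t}\,I_{n,\lambda}(t)\,z_{n,t}\|\le C\delta^2\,\|h(\,\cdot\,n,\lambda)\|_{C^2}.
\end{equation}
Conjugation with $e^{itc_nn\cdot\PP}$ reduces this to $t=0$. On each line parallel to $n$ in the space of total momenta, $I_{n,\lambda}(0)$ is an integral operator with kernel $\varphi(n\cdot(P_2-P_1)/\delta)\,Y(P_2,P_1)$. Here $\varphi(s)$ is a constant multiple of $s^{3/2}h(sn,\lambda)$ for $s>0$ and vanishes otherwise, and
\[
Y(P_2,P_1)=\chi(P_2)\Big\{\varepsilon_u\cdot\big(v(\tfrac{P_1+P_2}2)-u\big)+i\mu S\cdot((P_2-P_1)\wedge\varepsilon)\Big\}\chi(P_1).
\]
By Proposition \ref{prop:newton}, $\|Y\|\le C\delta$. Since $x=i\nabla_P$, the two factors $z_{n,0}$ apply at most one derivative $\delta\nabla_{P_2}$ and one derivative $\delta\nabla_{P_1}$ to the kernel.

These derivatives preserve the bound on $Y$. This is clear if they fall on the curly bracket or on the momentum cutoff. If one of them falls on $\theta(\KK/\delta)$, we use \eqref{smooth} instead. Between two factors $\Lambda^{-1/2}$ the bracket is $O(\delta^{-1/2})$, while $\|\Lambda^{1/2}\theta(\KK/\delta)\|\le C\delta^{1/2}$ and $\|\Lambda^{1/2}\delta\nabla\theta(\KK/\delta)\|\le C\delta$. The kernel vanishes for $|P_2-P_1|>L\delta$, so Schur's test gives \eqref{weighted}.

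Since $|z_{n,\pm\ell/\delta}|^{-1}\le C\inn{\delta x}/\ell$, the bound \eqref{bdry} follows. Next, we pair the integral in \eqref{cook}, taken over an interval $\mathcal I$, with a unit vector. By \eqref{weighted}, the Cauchy--Schwarz inequality and Lemma \ref{lem:smooth}(b), its norm is at most
\[
C\delta\sum_\lambda\int\|h(\,\cdot\,n,\lambda)\|_{C^2}\Big(\delta\int_{\mathcal I}\|z_{n,t}^{-1}e^{-it\tilde\KK}\Psi\|^2dt\Big)^{1/2}dn .
\]
This proves that the integral converges and obeys the two stated bounds.

The integrand in \eqref{cook}, multiplied by $i$, is the derivative of $e^{it\KK}\chi b^*(h^t)e^{-it\KK}\Psi$. As $|t|\to\infty$ we may replace $b^*$ by $a^*$, by \eqref{disp}, and then omit $\chi$, by Lemma \ref{lem:transfer}. Finally, $e^{it\KK}a^*(h^t)e^{-it\KK}=e^{itH}a^*(e^{-it\omega}h_\delta)e^{-itH}$.
\end{proof}

Let $T_{P,x}=e^{-ik\cdot x}T_Pe^{ik\cdot x}$ be the $T$-matrix of an electron at the position $x$.

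\begin{proposition}\label{prop:local}
Let $h\in\hh_L$ and let $\Psi$ be adapted to $P$. Then
\[
\big\|(\aout(h_\delta)-\ain(h_\delta))\Psi-2\pi i\,\chi b^*(T_{P,x}h_\delta)\Psi\big\|\le C\delta^{21/20}\|h\|_*\|\inn{\delta x}\Psi\| .
\]
\end{proposition}

\begin{proof}
We normalize $\|h\|_*=\|\inn{\delta x}\Psi\|=1$, and put $\ell=\delta^{-1/10}$ and $\alpha_t(x)=\inn{\tilde G_x,h^t}$. By Lemma \ref{lem:cook},
\[
(\aout(h_\delta)-\ain(h_\delta))\Psi=i\int_{-\ell/\delta}^{\ell/\delta}\chi e^{it\KK}j(h^t)e^{-it\KK}\Psi\,dt+O(\delta\ell^{-1/2}).
\]
We apply Proposition \ref{prop:newton} to \eqref{current}, for each $k$ and each fiber $P_1$, with $P_2=P_1+k$. The curly bracket in \eqref{current} equals $\varepsilon_u\cdot(v(P)-u)$ plus a matrix on $\C^d$ of norm $O(\delta)$. Also $\int|k|^{-1/2}|h_\delta|\,d\xi\le C\delta$. So for $|t|\le\ell/\delta$,
\begin{equation}\label{three}
\chi e^{it\KK}j(h^t)e^{-it\KK}\Psi=\chi j(h^t)\Psi+2^{-1/2}\chi\,\alpha_t(x)\cdot M\big(\tilde A(t)-\tilde A(0)\big)\Psi+O(\delta^{9/4}\ell).
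\end{equation}
The error integrates to $O(\delta^{5/4}\ell^2)$. Both this and $\delta\ell^{-1/2}$ equal $O(\delta^{21/20})$.

The first term on the right of \eqref{three} is the time derivative of $\delta^{-1}\chi j(f^t)\Psi$, where $f=ih/\omega_u\in\hh_L$. By \eqref{bdry} its integral is $O(\delta/\ell)$.

For the second term, two integrations by parts in $|k|$ give
\[
|\alpha_t(x)|\le C\delta\sum_\lambda\int\|h(\,\cdot\,n,\lambda)\|_{C^2}\,|z_{n,t}|^{-2}\,dn,
\qquad\text{so}\qquad\int_{|t|\ge\ell/\delta}|\alpha_t(x)|\,dt\le C\,\frac{\inn{\delta x}}\ell .
\]
By Lemma \ref{lem:soft}, $\|(H_<+\sigma)^{1/2}\chi\|\le C\delta^{1/2}$. Using \eqref{Abound} pointwise in $x$, we can therefore extend the integral of the second term to $\R$, with an error $O(\delta/\ell)$.

In the original representation, $\tilde A(t)=2^{-1/2}(b(F_t)+b^*(F_t))$ with $F_t=e^{it\omega_u}1_{|k|<\sigma}\tilde G_x$. By Fourier inversion,
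\[
\int_\R e^{it\nu}\alpha_t(x)\,dt=2\pi\int\delta_0(\nu-\omega_u(k'))\,\overline{\tilde G_x(\xi')}\,h_\delta(\xi')\,d\xi' .
\]
This vanishes for $\nu\le0$. So neither $\tilde A(0)$ nor $b(F_t)$ contributes. It also vanishes for $\nu=\omega_u(k)$ with $|k|\ge\sigma$, so the factor $1_{|k|<\sigma}$ can be dropped. Comparing with \eqref{defT} we find
\[
\tfrac i2\int_\R\alpha_t(x)\cdot M\,b^*(F_t)\,dt=2\pi i\,b^*(T_{P,x}h_\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\|h\|_*=1$. By \eqref{defT}, for all $|P'|\le r'$ we have $T_{P'}h\in\hh_{L/\gamma}$ and $\|T_{P'}h\|_*\le C$. We replace $L$ by $L/\gamma$, so that the preceding results apply to these functions too. From \eqref{defT} and \eqref{conv},
\begin{equation}\label{Tcont}
\|(T_{P',x}-T_{P,x})h_\delta\|\le C\delta|P'-P|^{1/3},\qquad\|(T_{P,x}-T_P)h_\delta\|\le C\delta^2|x|,\qquad\|T_{P,x}h_\delta\|\le C\delta .
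\end{equation}

Choose $\zeta\in C_c^\infty(\R^3)$, supported in the unit ball, with $\sum_{l\in\Z^3}\zeta(\cdot-l)=1$. Then $\Psi_l=\zeta(\PP/\delta-l)\Psi$ is adapted to $P_l=\delta l$. It vanishes unless $|P_l-P|\le\eta+\delta$, and
\[
\sum_l\|\inn{\delta x}\Psi_l\|^2\le C\|\inn{\delta x}\Psi\|^2 .
\]
In particular the limits \eqref{asy} exist on $\Psi$, by Lemma \ref{lem:cook}. We denote by $\chi_l$ and $b_l^*$ the operators belonging to $P_l$, and keep the notation $b^*$ for $P$.

Let $Q_*=1(H-E(\PP)\le3L\delta)\,1(|\PP|\le r')$. By Lemma \ref{lem:transfer}, the asymptotic creation operators under consideration map $\Psi_l$ into $\ran Q_*$. On vectors with $|\PP-P_l|\le4L\delta$ we have $Q_*\chi_l=Q_*$. Let $x\mapsto f_x\in\hh$ be supported in $\delta/L\le|k|\le L\delta$. Lemma \ref{lem:soft} and \eqref{A1} give
\begin{equation}\label{bbound}
\|Q_*b_l^*(f_x)\Phi\|+\|Q_*b^*(f_x)\Phi\|\le C\big\|\,\|f_x\|\,\Phi\big\|,\qquad|b_l^*(f_x)-b^*(f_x)|\le C|P_l-P|\,\|f_x\| .
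\end{equation}

We apply Proposition \ref{prop:local} to $\Psi_l$ and multiply by $Q_*$. Then we replace $P_l$ by $P$, using \eqref{Tcont} and \eqref{bbound}. With $\epsilon=\delta^{1/20}+\eta^{1/3}$ this gives
\[
\big\|(\aout(h_\delta)-\ain(h_\delta))\Psi_l-2\pi i\,Q_*b^*(T_{P,x}h_\delta)\Psi_l\big\|\le C\delta\epsilon\,\|\inn{\delta x}\Psi_l\| .
\]
In the same way \eqref{cook}, applied to $T_Ph_\delta=\delta(T_Ph)_\delta$, gives
\[
\big\|\aout(T_Ph_\delta)\Psi_l-Q_*b^*(T_Ph_\delta)\Psi_l\big\|\le C\delta\epsilon\,\|\Psi_l\| .
\]
The vectors on the left hand sides have total momentum within $2L\delta$ of $P_l$. These balls have bounded overlap, so we can sum over $l$, and both estimates hold for $\Psi$ itself. Finally, by \eqref{Tcont} and \eqref{bbound},
\[
\|Q_*b^*((T_{P,x}-T_P)h_\delta)\Psi\|\le C\delta^2\||x|\Psi\| .
\]
The last three estimates imply \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
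The functions \eqref{beam} are bounded in $\|\cdot\|_*$, and $\nabla E(0)=0$. Theorem \ref{thm:main} gives
\[
\Psi_\delta^{\rm sc}=\aout\big((-2\pi i\,T_0h)_\delta\big)\Psi_\delta+o(1).
\]
By \eqref{defT}, the function $-2\pi i\,T_0h$ is obtained from $f$ on replacing $\varepsilon_0$ by $\int(\varepsilon_0-(n\cdot\varepsilon_0)n)\rho_\delta(n)\,dn$. So it converges to $f$ in $\hh$.

By (R1), removing a photon of momentum $k$ lowers $H-E(\PP)$ by at least $4\gamma|k|$. Let $f'\in\hh_L$ and $\eta_\delta<4\gamma/L$. Then the difference set in Lemma \ref{lem:transfer} does not meet the spectrum of $(H,\PP)$, and hence $a(e^{-it\omega}f'_\delta)e^{-itH}\Psi_\delta\to0$. The commutation relations give $\|\aout(f'_\delta)\Psi_\delta\|=\|f'\|$. Both claims follow, since $\sum_\lambda\int_{S^2}|\varepsilon\cdot\varepsilon_0|^2dn=8\pi/3$.
\end{proof}

\section{Verification of the Hypothesis}\label{sec:veri}

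In this section we prove Theorem \ref{thm:veri}. We first show that it suffices to check a single scale.

\begin{proposition}\label{prop:ind}
Given $\gamma$ and $\beta_0$, there exist $\beta$ and $\bar\sigma>0$ with the following property. Suppose that every $|P|\le r_0$ is regular, with constant $\beta_0$, at some scale $\sigma_0\le\bar\sigma$. Then every $|P|\le r_0-\frac13\sigma_0^{1/2}$ is regular, with constant $\beta$, at all scales $\sigma_n$. The numbers $\beta$ and $\bar\sigma$ can be chosen uniformly for bounded $g$.
\end{proposition}

\begin{proof}
By \eqref{cauchy} we have $|\nabla^2E_{\sigma_0}|\le m_0$ for $|P|\le r_0$, where $m_0$ depends only on $\gamma$ and $\beta_0$. Put $\beta=\max\{\beta_0,m_0+3\}$, and let $C$ and $\sigma_*$ be the constants of Lemma \ref{lem:next} for this $\beta$. Choose $\bar\sigma\le\sigma_*$ such that $C\sum_{j\ge0}(16^{-j}\bar\sigma)^{1/4}\le1$.

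Let $r_n=r_0-\sum_{j=1}^n\sigma_j^{1/2}$. By induction, Lemma \ref{lem:next} shows that every $|P|\le r_n$ is regular at scale $\sigma_n$ with constant $\beta$, and that
\[
|\nabla^2E_{\sigma_n}(P)|\le m_0+C\sum_{j<n}\sigma_j^{1/4}\le m_0+1 .
\]
It remains to note that $\sum_{j\ge1}\sigma_j^{1/2}=\frac13\sigma_0^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:veri}(a) and (c)]
For $d=1$ and every value of the coupling, $E(P)\ge E(0)$ for all $P$, and $\ker(H(0)-E(0))$ has dimension at most one. Both facts follow from the functional integral representation of $e^{-tH(P)}$; see \cite{Hi} and \cite[Chapter 15]{Sp}. So in both cases we may use
\begin{equation}\label{input}
E(P)\ge E(0),\qquad\dim\ker(H(0)-E(0))\le d .
\end{equation}
We take $\gamma=1/8$. The symbol $o(1)$ refers to $\sigma\to0$.

\smallskip\noindent\underline{Step 1:} (R1) holds for $|P|\le\frac1{20}$ and small $\sigma$.

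Remove the photons with $|k|<\sigma$ from the interaction in $H(P)$, but keep them in Fock space. By \eqref{A2} this changes the form by at most $C\sigma^{1/2}(H(P)+C)$. The infimum of the resulting operator lies between $\inf_q(E_\sigma(P-q)+|q|)$ and $E_\sigma(P)$. With \eqref{input} we obtain, uniformly in $P$,
\[
E_\sigma(P)\ge E(0)-o(1),\qquad\inf_q\big(E_\sigma(q)+|q|\big)\le E(0)+o(1).
\]
The last infimum is therefore attained at some $q=o(1)$.

The function $F_\sigma(P)=\frac12P^2-E_\sigma(P)+E_\sigma(0)$ is a supremum of affine functions, hence convex. It is even and vanishes at zero, so $F_\sigma\ge0$. It is locally bounded uniformly in $\sigma$, and thus uniformly Lipschitz near zero. It follows that $E_\sigma(0)\to E(0)$ and $0\le F_\sigma(P)\le\frac12P^2+o(1)$.

By convexity, $F_\sigma$ has Lipschitz constant at most $\frac15+o(1)$ on $|P|\le\frac1{10}$. So $E_\sigma$ has Lipschitz constant less than $\frac12$ there. This gives (R1) for $|k|\le\frac1{20}$. For larger $|k|$ it follows from
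\[
E_\sigma(P-k)\ge E_\sigma(0)-o(1)\ge E_\sigma(P)-\tfrac12P^2-o(1).
\]

\smallskip\noindent\underline{Step 2:} For $|P|\le\sigma^{1/2}$ we have, with $C$ independent of $\sigma$,
\begin{equation}\label{vbound}
\pm v_\sigma(P)_i\le C\sigma^{-1/2}(K_\sigma+\sigma).
\end{equation}
Indeed, let $|q|=\sigma^{1/2}$. By Step 1, Lemma \ref{lem:soft} and \eqref{input}, we have $E_\sigma(P+q)\ge E(0)-C\sigma$. Also $E_\sigma(P)\le E_\sigma(0)+\frac12P^2\le E(0)+C\sigma$. Hence $K_\sigma+q\cdot v_\sigma(P)+\frac12q^2\ge-C\sigma$, which is \eqref{vbound}.

\smallskip\noindent\underline{Step 3:} (R2) holds for $|P|\le\sigma^{1/2}$ and small $\sigma$.

Let $\Phi\in\ran1(K_\sigma\le\sigma/8)$ be a unit vector. Put $Y(k)=H_\sigma(P-k)+|k|-E_\sigma(P)$, so that $Y(k)\ge|k|/2$ by Step 1. For $|k|\ge\sigma$ the pull-through formula reads
\[
Y(k)a(\xi)\Phi=a(\xi)K_\sigma\Phi-I(\xi)\Phi,\qquad I(\xi)=2^{-1/2}\big(G_0(\xi)\cdot v_\sigma(P)+\mu S\cdot J_0(\xi)\big).
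\]
Iterating it, we find
\begin{equation}\label{pull}
a(\xi)\Phi=-\sum_{j\ge0}Y(k)^{-j-1}I(\xi)K_\sigma^j\Phi ,
\end{equation}
since the remainder after $j$ steps is $O(\sigma^{-1/2}4^{-j})$ in $L^2(d\xi)$.

For $k\in\operatorname{supp}\kappa$ with $|k|\ge\sigma$ we have
\[
K_\sigma+\sigma\le Y(k)+k\cdot v_\sigma(P-k)+\tfrac12k^2\le Y(k)+C|k|(Y(k)+1)\le CY(k).
\]
So \eqref{vbound} gives $\|Y(k)^{-1/2}v_\sigma(P)K_\sigma^j\Phi\|\le C(\sigma/8)^j$. By \eqref{pull},
\[
\|a(\xi)\Phi\|\le C|\kappa(k)|\,|k|^{-1},
\]
which is square integrable. Furthermore, \eqref{pull} has the form $G_0(\xi)\cdot U(k)+J_0(\xi)\cdot U'(k)$. On each fixed annulus around the origin, $U$ and $U'$ are bounded and Lipschitz, uniformly for small $\sigma$. Approximating them by step functions, we see that Lemma \ref{lem:compact} applies to every sequence of such vectors with $\sigma\to0$. Here we regard $\FF_\sigma$ as a subspace of $\FF$.

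Along such a sequence $\inn{\Phi,H(0)\Phi}\to E(0)$, so every limit point is a ground state of $H(0)$. If (R2) failed along a sequence $\sigma\to0$, we would obtain $d+1$ orthonormal ground states. This contradicts \eqref{input}.

\smallskip
By Step 3, $\nabla E_\sigma(P)$ is a ground state expectation of $v_\sigma(P)$. It is $O(\sigma^{1/2})$ by \eqref{vbound}. So \eqref{vbound} implies (R3), with a constant $\beta_0$ independent of $\sigma$. We apply Proposition \ref{prop:ind} with a small $\sigma_0$ and $r_0=\sigma_0^{1/2}$. This proves Hypothesis \ref{hyp} for $r=\frac12\sigma_0^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:veri}(b)]
Fix $r_0\in(r,1)$ and $\gamma=(1-r_0)/8$, and let $|P|\le r_0$. Uniformly in $\sigma\ge0$ and $P'$, we have
\[
E_\sigma(P)\le\tfrac12r_0^2+Cg^2,\qquad H_\sigma(P')\ge\tfrac12v_\sigma(P')^2-Cg^2 .
\]
Suppose $E_\sigma(P')\le E_\sigma(P)$. Using approximate ground states of $H_\sigma(P')$ as trial states we find
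\[
E_\sigma(P'+q)\le E_\sigma(P')+(r_0^2+Cg^2)^{1/2}|q|+\tfrac12q^2 .
\]
Thus, along the segment from $P-k$ to $P$, the function $E_\sigma$ grows at a rate of at most $(r_0^2+Cg^2)^{1/2}$ as long as it is below $E_\sigma(P)$. For small $|g|$ this rate is less than $1-4\gamma$, and (R1) follows.

For $g=0$ we have $K_\sigma=\Hf-P\cdot\Pf+\frac12\Pf^2\ge8\gamma\Hf+\frac12\Pf^2$, and $w=-\Pf$. So the gap is at least $8\gamma\sigma$, and (R3) holds with constant $\frac12$ if $\sigma$ is small. Fix such a scale $\sigma_0$, small enough for Proposition \ref{prop:ind} with $\beta_0=1$ and such that $r_0-\frac13\sigma_0^{1/2}>r$. The form of $H_{\sigma_0}(P)$ depends continuously on $g$, uniformly for $|P|\le r_0$. Hence (R2) and (R3), with constant $1$, persist for small $|g|$. Proposition \ref{prop:ind} completes the proof.
\end{proof}

\appendix

\section{Estimates for soft photons}\label{app}

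We use the standard relations
\begin{equation}\label{A1}
\|a(f)\Phi\|\le\|\omega^{-1/2}f\|\,\|H_<^{1/2}\Phi\|,\qquad\|a^*(f)\Phi\|^2=\|a(f)\Phi\|^2+\|f\|^2\|\Phi\|^2
\end{equation}
for $f$ supported in $\tau\le|k|<\sigma$. The first follows from the Cauchy--Schwarz inequality in $\xi$. It therefore remains true, up to a constant, if uniformly bounded operators are inserted to the left of $a(\xi)$. Since $\|\omega^{-1/2}G_<\|\le C\sigma^{1/2}$ and $\|G_<\|\le C\sigma$, we obtain
\begin{equation}\label{A2}
\|A_<\Phi\|+\sigma^{-1}\|B_<\Phi\|\le C\sigma^{1/2}\|(H_<+\sigma)^{1/2}\Phi\| .
\end{equation}
These fields change $H_<$ by at most $\sigma$. Let $X$ be one of $D_i/\sigma$, $K_</\sigma$, $B_{<,i}/\sigma^2$. Then for every $j\ge0$,
\[
\|(1+H_</\sigma)^jX(1+H_</\sigma)^{-j-1}\|\le C_j .
\]
Finally, $H_<-u_\sigma\cdot P_<\ge4\gamma H_<$, and these two operators commute. Together with \eqref{A2} and $|E_\sigma(P)-E_\tau(P)|\le C\sigma$ this gives
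\begin{equation}\label{A3}
|\inf\operatorname{spec}K_<|\le C\sigma,\qquad\|D\Phi\|+\|H_<\Phi\|\le C\big(\|K_<\Phi\|+\sigma\|\Phi\|\big).
\end{equation}

\section{A lemma about compactness}

\begin{lemma}\label{lem:compact}
Let $\Phi_n$ be unit vectors in $\mathcal X=\C^d\otimes\FF$ such that the functions $\xi\mapsto a(\xi)\Phi_n$ are bounded in $\hh\otimes\mathcal X$. Suppose that for every $\epsilon>0$ there is a finite dimensional subspace $V\subset\hh$ such that, for large $n$, these functions have distance at most $\epsilon$ from $V\otimes\mathcal X$. Then $(\Phi_n)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Let $p_V$ be the projection onto $V$. The squared distance in question equals $\inn{\Phi_n,d\Gamma(1-p_V)\Phi_n}$, and $1-\Gamma(p_V)\le d\Gamma(1-p_V)$. The expected photon number is bounded. So for large $N$ and $n$, the vector $\Phi_n$ lies within $2\epsilon$ of the finite dimensional space $\ran\Gamma(p_V)1(d\Gamma(1)\le N)$. Hence the sequence is totally bounded.
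\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar} A. Arai, A note on scattering theory in non-relativistic quantum electrodynamics, J. Phys. A 16 (1983).
\bibitem{BCFS} V. Bach, T. Chen, J. Fr\"ohlich, I. M. Sigal, The renormalized electron mass in non-relativistic quantum electrodynamics, J. Funct. Anal. 243 (2007).
\bibitem{BFP} V. Bach, J. Fr\"ohlich, A. Pizzo, An infrared-finite algorithm for Rayleigh scattering amplitudes, and Bohr's frequency condition, Comm. Math. Phys. 274 (2007).
\bibitem{BN} F. Bloch, A. Nordsieck, Note on the radiation field of the electron, Phys. Rev. 52 (1937).
\bibitem{Ch} T. Chen, Infrared renormalization in non-relativistic QED and scaling criticality, J. Funct. Anal. 254 (2008).
\bibitem{CFP} T. Chen, J. Fr\"ohlich, A. Pizzo, Infraparticle scattering states in non-relativistic QED: I. The Bloch--Nordsieck paradigm, Comm. Math. Phys. 294 (2010).
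\bibitem{ES} V. Enss, B. Simon, Finite total cross-sections in nonrelativistic quantum mechanics, Comm. Math. Phys. 76 (1980).
\bibitem{FGS1} J. Fr\"ohlich, M. Griesemer, B. Schlein, Asymptotic electromagnetic fields in models of quantum-mechanical matter interacting with the quantized radiation field, Adv. Math. 164 (2001).
\bibitem{FGS2} J. Fr\"ohlich, M. Griesemer, B. Schlein, Asymptotic completeness for Compton scattering, Comm. Math. Phys. 252 (2004).
\bibitem{FP} J. Fr\"ohlich, A. Pizzo, Renormalized electron mass in nonrelativistic QED, Comm. Math. Phys. 294 (2010).
\bibitem{GG} M. Gell-Mann, M. L. Goldberger, Scattering of low-energy photons by particles of spin $1/2$, Phys. Rev. 96 (1954).
\bibitem{GLL} M. Griesemer, E. H. Lieb, M. Loss, Ground states in non-relativistic quantum electrodynamics, Invent. Math. 145 (2001).
\bibitem{Ha} D. Hasler, On one photon scattering in non-relativistic qed, arXiv:2106.07789.
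\bibitem{HH} D. Hasler, I. Herbst, Absence of ground states for a class of translation invariant models of non-relativistic QED, Comm. Math. Phys. 279 (2008).
\bibitem{HS} D. Hasler, O. Siebert, Ground states for translationally invariant Pauli--Fierz models at zero momentum, arXiv:2007.01250.
\bibitem{Hi} F. Hiroshima, Fiber Hamiltonians in non-relativistic quantum electrodynamics, J. Funct. Anal. 252 (2007).
\bibitem{LMS} M. Loss, T. Miyao, H. Spohn, Lowest energy states in nonrelativistic QED: atoms and ions in motion, J. Funct. Anal. 243 (2007).
\bibitem{Lo} F. E. Low, Scattering of light of very low frequency by systems of spin $1/2$, Phys. Rev. 96 (1954).
\bibitem{Pi} A. Pizzo, One-particle (improper) states in Nelson's massless model, Ann. Henri Poincar\'e 4 (2003).
\bibitem{Sp} H. Spohn, Dynamics of Charged Particles and Their Radiation Field, Cambridge University Press, 2004.
\bibitem{Th} W. Thirring, Radiative corrections in the non-relativistic limit, Phil. Mag. 41 (1950).
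\end{thebibliography}

\end{document}
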